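\documentclass[aps,prl,twocolumn,nobalancelastpage]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{How slowly a disordered tree must be driven to delocalise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-frequency scaling of the Anderson transition on trees with periodically modulated hopping. An earlier estimate, based on the forward scattering approximation, had the critical hopping $\Gamma_c$ vanishing as $e^{-bW/\omega}$, with $W$ the disorder strength and $\omega$ the frequency. Working with the exact dynamics, we prove that $\ln(W/\Gamma_c)$ is instead of order $\sqrt{\ln K\,\ln(W/\omega)}$, where $K$ is the branching number. Localisation below this scale holds on all trees of bounded degree and for a wide class of disorder, including Gaussian. Delocalisation above it is proved on regular trees, for disorder with power-law tails. It follows from two incompatible facts: a localised state on a tree occupies only polynomially many sites in $W/\omega$, whereas Landau--Zener crossings spread a wave packet over far more sites within one period.
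\end{abstract}

\maketitle

Localisation~\cite{anderson} can keep a periodically driven quantum system from heating, provided the drive is fast enough~\cite{lazarides,ponte}. Under a slow drive, levels have time to exchange their occupants at avoided crossings, and localisation is expected to fail~\cite{adh,khemani,gkd}. Establishing where it fails is difficult, because the same crossings recur in every period and their amplitudes interfere. Trees are a natural setting for this question. They share the rapid growth of Fock space, and their static Anderson transition is well understood~\cite{act,mf,aw}.

We consider the driven tree of Roy, Moessner and Lazarides~\cite{rml},
\begin{equation}
H(t)=V+\Gamma f(\omega t)A,\qquad f(\theta)=1+\lambda\cos\theta ,
\label{eq:H}
\end{equation}
with period $T=2\pi/\omega$. Here $A$ is the adjacency matrix and $V=\sum_x\epsilon_x\ket{x}\bra{x}$. The $\epsilon_x$ are independent, with a density $\rho$ of width $W$. We allow any fixed $\lambda\neq0$; the time-dependent and extended-space Hamiltonians of Ref.~\cite{rml} correspond to $\lambda=1$ and $\lambda=2$. Adapting the forward scattering approximation (FSA)~\cite{prs}, that work estimated the low-frequency critical line as
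\begin{equation}
\Gamma_c/W\approx a\,e^{-bW/\omega}.
\label{eq:old}
\end{equation}

Here we show, without the FSA, that the law is
\begin{equation}
\ln(W/\Gamma_c)\asymp\sqrt{\ln K\,\ln(W/\omega)}\,,
\label{eq:new}
\end{equation}
under the conditions stated below. The symbol $\asymp$ denotes bounds above and below up to constant factors. Localisation is thus far more robust than Eq.~\eqref{eq:old} suggests, although a slow enough drive destroys it however strong the disorder.

We begin with the precise statements. We then explain why the FSA misses the transition, identify the mechanism behind it, and describe the arguments on its two sides. Complete proofs are in the supplementary material.

Set $W=1$, let $U(t,t_0)$ be the propagator, and let $|x|$ be the distance from a site $0$. The time-averaged profile of a particle released at $0$ is
\begin{equation}
p_\eta(x)=2\eta\!\int_0^\infty\!\! dt\,e^{-2\eta t}\!\int_0^T\!\frac{dt_0}{T}\,
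\Ex|\braket{x|U(t_0+t,t_0)|0}|^2 ,
\end{equation}
where $\Ex$ is the disorder average. Its mean distance is $\bar d_\eta=\sum_x|x|\,p_\eta(x)$. Throughout, $K\ge2$, and $c$, $C$, $\Gamma_0$ are positive constants that depend only on $K$, $\rho$ and $\lambda$.

\emph{Theorem 1.} Take any tree with degrees at most $K+1$, and any $\rho(\epsilon)\le C(1+|\epsilon|)^{-2}$. If $\Gamma\le\Gamma_0$ and
\begin{equation}
0\le\ln(1/\omega)\le c_1\ln^2(1/\Gamma)/\ln K ,
\label{eq:loc}
\end{equation}
with $c_1=1/20000$, then $K^{3|x|}p_\eta(x)$ is bounded uniformly in $x$ and $\eta\le1$. In particular, $\bar d_\eta$ stays bounded.

\emph{Theorem 2.} Take the regular tree of degree $K+1$, and $\rho(\epsilon)\asymp(1+|\epsilon|)^{-\alpha}$ with $\alpha>5$. If $0<\Gamma\le\Gamma_0$ and
\begin{equation}
\ln(1/\omega)\ge c_2\ln^2(1/\Gamma)/\ln K ,
\label{eq:deloc}
\end{equation}
with $c_2=4(\alpha+5)$, then $\bar d_\eta\to\infty$ as $\eta\to0$.

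Theorem 1 covers the Gaussian disorder and the random trees of bounded branching used in Ref.~\cite{rml}, and so rules out Eq.~\eqref{eq:old} as an asymptotic law. Theorem 2 covers, for example, Student's distributions with five or more degrees of freedom. Define $\Gamma_c(\omega)$ as the infimum of the hoppings at which $\bar d_\eta$ diverges. Where both theorems apply, they give Eq.~\eqref{eq:new} for all small $\omega$.

Within the FSA itself, the critical hopping does not vanish at all. The FSA amplitude $\psi_d$ at distance $d$ is a sum of $3^d$ products of factors $\Gamma/(\epsilon_x-\epsilon_0+n\omega)$, in which each physical site appears once~\cite{rml}. Since the square root is subadditive and $\Ex|\epsilon_x-u|^{-1/2}\le2\sqrt{2\|\rho\|_\infty}$ for every $u$,
\begin{equation}
\Ex|\psi_d|^{1/2}\le\big(6\sqrt{2\|\rho\|_\infty\Gamma}\big)^d .
\end{equation}
The largest of the $K^d$ amplitudes therefore decays whenever $\Gamma<1/(72K^2\|\rho\|_\infty)$, at any frequency.

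What the FSA omits is the self-energy. Virtual hops to neighbours shift each level by a random amount of order $\Gamma^2f^2(\omega t)$, so that the levels move relative to one another. Heuristically, a level first meets another at a distance $L$ given by $K^L\Gamma^2\sim1$. The gap at this crossing is $g\sim\Gamma^L$, and the particle can be transferred if $g^2\gtrsim\omega\Gamma^2$. This suggests a threshold at $\ln(1/\omega)\approx4\ln^2(1/\Gamma)/\ln K$.

Such counting of Landau--Zener crossings is due to Abanin, De Roeck and Huveneers~\cite{adh}. Burin applied it to a Bethe lattice with modulated site energies~\cite{burin}, and his weak-field estimate yields the same scaling if his modulation amplitude is replaced by $\Gamma^2$. The closest rigorous work is that of Ducatez and Huveneers~\cite{dh}. They proved localisation on $\mathbb Z^d$ down to frequencies that are stretched-exponentially small in $1/\Gamma$. Their multiscale analysis relies on polynomial volume growth, and they do not prove delocalisation. Nor does counting crossings prove it. An adiabatic passage is undone when the drive reverses, and in one dimension crossings proliferate while the Floquet states are found to remain localised~\cite{agb}. We know of no earlier proof of either bound in Eq.~\eqref{eq:new}.

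We first turn to the localised side. A ball whose radius $\ell$ is a small multiple of $\ln(1/\Gamma)/\ln K$ typically contains no crossing. Its propagator over one period then decays as $\Gamma^{d/4}$ with distance $d$, however long the period is. The frequency enters only through factors of $1/\omega$ in the Green's function. In a fractional moment~\cite{am,asfh} of very small order, $s\sim\ln K/\ln(1/\Gamma)$, these factors cost only $\omega^{-2s}$, while the decay $\Gamma^{s\ell/4}$ still beats the growth $K^\ell$ of the tree. Balancing the three gives Eq.~\eqref{eq:loc}.

Next we turn to the delocalised side. For a set of sites $\mathcal S$, which may depend on the disorder, let
\begin{equation}
\mathcal E_{\mathcal S}(t)=\int_0^T\frac{dt_0}{T}\,\Ex\sum_{x\notin\mathcal S}|\braket{x|U(t_0+t,t_0)|0}|^2
\end{equation}
be the probability of finding the particle outside it. Under the assumptions of Theorem 2 we prove two statements.

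\emph{Proposition 1.} If $\liminf_{\eta\to0}\bar d_\eta<\infty$, there is a set with $|\mathcal S|\le\omega^{-C}$ and $\mathcal E_{\mathcal S}(t)\le\omega$ for all $t$.

\emph{Proposition 2.} There is an integer $L\asymp\sqrt{\ln(1/\omega)}$ such that, at time $t=1/(L\omega)$, every set with $|\mathcal S|\le e^{cL^3}$ has $\mathcal E_{\mathcal S}(t)\ge e^{-CL}$.

Since $\ln(1/\omega)\asymp L^2$, the two conclusions contradict each other when $\Gamma_0$ is small. This proves Theorem 2.

The bound in Proposition 1 does not depend on the localisation length. It is a driven counterpart of the prediction that the inverse participation ratio of a static tree stays positive up to the transition~\cite{mf}. To see its origin, suppose that subtrees often support very large states. Three independent such subtrees can be joined at a site whose potential is tuned to resonance. This produces an eigenstate with far more weight in each of three branches than on the site itself. A normalised state has few such branching points, as in the Burton--Keane argument for percolation~\cite{bk}, so very large states must be rare.

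Proposition 2 concerns only a fraction of one period, during which no crossing is retraced. We follow sites whose potential lies in a window in the tail of $\rho$. The window is chosen so that a level undergoes about $L^3$ crossings that are neither adiabatic nor diabatic. Each of them splits the wave packet, and on a tree the pieces almost never meet again. Interference between different periods never has to be computed.

In summary, the critical hopping of a slowly driven tree vanishes more slowly than any power of the frequency, as in Eq.~\eqref{eq:new}. The instability comes from the motion of the levels, which the FSA does not contain. These results are asymptotic. They do not bear on the numerical data of Ref.~\cite{rml} at moderate frequency, or on the re-entrance found there at high frequency.

Several questions remain open. The constants $c_1$ and $c_2$ are not optimised, and the heuristic count suggests a common value of $4$. Our proof of Theorem 2 uses rare large potentials, so for Gaussian or bounded disorder we obtain only the lower bound on $\Gamma_c$. We have also not determined the spectral type of the delocalised phase. Finally, an analogue of Proposition 1 in Fock space would turn short-time spreading into a test of many-body localisation.

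\clearpage
\onecolumngrid
\begin{center}
\textbf{Supplementary material: How slowly a disordered tree must be driven to delocalise}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Green's functions in the Shirley picture}

Throughout, $\omega\le1$, $h=\ln(1/\Gamma)$ is large, and the constants $c,C$ may change from line to line.

In the Shirley picture~\cite{shirley} each site carries the space $L^2([0,2\pi],d\theta/2\pi)$, with rungs $e_n=e^{in\theta}$ and rung operator $\hat n=-i\partial_\theta$. The extended Hamiltonian and its evolution are
\begin{equation}
H_F=\omega\hat n+V+\Gamma fA,\qquad (e^{-itH_F}\phi)(\omega t_0)=U(t_0,t_0-t)\,\phi(\omega t_0-\omega t).
\label{S:HF}
\end{equation}
Let $P_x$ project on all rungs of site $x$. For $z=\Omega+i\eta$, the Green's function $G(x,y)=P_x(H_F-z)^{-1}P_y$ is an operator on the rungs. By Plancherel's theorem,
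\begin{equation}
p_\eta(x)=\frac{\eta}{\pi}\int d\Omega\;\Ex\|G(x,0)e_0\|^2 .
\label{S:planch}
\end{equation}
The Schur complement gives $G(x,x)=(\epsilon_x+D)^{-1}$. Here $D$ is independent of $\epsilon_x$, differs from $\omega\hat n$ by a bounded operator, and has $\im D\le-\eta$. We use four standard tools.

(a) \emph{Spectral averaging}~\cite{sw}. One has $\int d\epsilon_x\,\im\braket{e_0|G(x,x)|e_0}=\pi$. The spectral measure $\mu_x$ of $\ket{x,e_0}$ therefore has a bounded density after averaging over $\epsilon_x$. Its second moment is at most $\epsilon_x^2+C$, so its mean mass outside $[-R,R]$ is at most $C/R$. Let $I$ be an $\omega$-periodic set, independent of $\epsilon_x$, that fills a fraction $\sigma$ of the line. Since shifting the rungs shifts $H_F$ by $\omega$, the choice $R=\sigma^{-1/2}$ gives
\begin{equation}
\Ex_{\epsilon_x}\Tr\big[P_x\mathbf 1_{I\cap[0,\omega)}(H_F)\big]=\Ex_{\epsilon_x}\mu_x(I)\le C\sqrt\sigma .
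\label{S:wegner}
\end{equation}

(b) \emph{The weak-$L^1$ bound} of Ref.~\cite{aenss}. Let $-D$ be maximally dissipative and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. The set of $\epsilon$ with $\|M_1(\epsilon+D)^{-1}M_2\|_2>y$ has measure at most $C\|M_1\|_2\|M_2\|_2/y$, and the boundary values exist almost everywhere. For a weight $w\ge0$ and $s\le1/2$, it follows that
\begin{equation}
\int d\epsilon\,w(\epsilon)\,\|M_1(\epsilon+D)^{-1}M_2\|_2^s\le C\|w\|_1^{1-s}\|w\|_\infty^s\|M_1\|_2^s\|M_2\|_2^s .
\label{S:weak}
\end{equation}

(c) \emph{Mass transport}~\cite{blps}. On the regular tree, $\Ex\sum_xF(0,x)=\Ex\sum_xF(x,0)$ for every $F\ge0$ that depends on the disorder covariantly under automorphisms.

(d) \emph{The adiabatic theorem}~\cite{adiabatic}. Let a group of at most two adjacent levels be separated from the rest of the spectrum by a gap $\Delta(\theta)$. The propagator differs from Kato's adiabatic propagator by at most
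\begin{equation}
C\omega\Big[\max\frac{\|H'\|}{\Delta^2}+\int d\theta\Big(\frac{\|H''\|}{\Delta^2}+\frac{\|H'\|^2}{\Delta^3}\Big)\Big],
\label{S:adiab}
\end{equation}
where primes denote derivatives in $\theta=\omega t$.

\subsection{Localisation above the critical frequency}

In this section we prove Theorem 1. Let $\Xi(d)$ be the supremum of $\Ex\|G(x,y)\|_2^s$ over all trees with degrees at most $K+1$, all pairs at distance $d$, and all $z$. We first show that, for $s\le1/8$,
\begin{equation}
\Xi(d)\le C\omega^{-s},\qquad \Xi(d+d'+2)\le C\,\Xi(d)\,\Xi(d').
\label{S:apriori}
\end{equation}
Put $R_0=(\omega\hat n-z-i)^{-1}$ and $\mathcal V=i+V+\Gamma fA$. Then $\|R_0\|\le1$, $\|R_0\|_2^2\le C/\omega$ on each site, and $G=R_0-R_0\mathcal VR_0+R_0\mathcal VG\mathcal VR_0$. Hence
\[
\|G(x,y)\|_2\le C(1+|\epsilon_x|)(1+|\epsilon_y|)\Big[\omega^{-1/2}+\sum\|R_0f^aG(x',y')f^bR_0\|_2\Big],
\]
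where $a,b\in\{0,1\}$ and $x',y'$ lie within distance one of $x,y$. By Eq.~\eqref{S:weak}, the square root of each summand has mean at most $C\omega^{-1/2}$. For $x'\ne y'$, we apply that bound to a common shift of the two potentials at fixed difference $u$. The weight $\rho(\epsilon)\rho(\epsilon+u)$ has both norms bounded by $C(1+|u|)^{-2}$, which is integrable in $u$. H\"older's inequality now gives the first claim.

For the second, remove a site $v$ from the path between $x$ and $y$, and call its neighbours on the path $v_\pm$. Then
\[
G(x,y)=\Gamma^2G^{(v)}(x,v_-)\,f\,G(v,v)\,f\,G^{(v)}(v_+,y).
\]
The outer factors are independent of each other and of $\epsilon_v$, so Eq.~\eqref{S:weak} applies.

We now choose
\[
\ell=\lfloor h/(200\ln K)\rfloor,\qquad s=40\ln K/h .
\]
Then $\Gamma^{s/4}=K^{-10}$, and Eq.~\eqref{eq:loc} gives $\omega^{-2s}\le e^{h/250}\le K^\ell$. Let $\Lambda$ be the ball of radius $\ell-1$ about $x$. Call it non-resonant if its potentials are pairwise at least $\Gamma^{1/4}$ apart and its quasienergies are at least $\Gamma^{1/4}\omega$ from $\Omega$. By Eq.~\eqref{S:wegner}, this fails with probability at most $C|\Lambda|^2\Gamma^{1/4}+C|\Lambda|\Gamma^{1/8}\le\Gamma^{1/10}$.

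In a non-resonant ball, the matrix $O(\gamma)$ of normalised eigenvectors of $V+\gamma A$ is analytic, with bounded entries, for $|\gamma|\le c\Gamma^{1/4}$. The entry $O_{uv}-\delta_{uv}$ vanishes at $\gamma=0$ to order at least $m=\max(1,d(u,v))$. At $\gamma=\Gamma f(\theta)$, the Schwarz lemma and Cauchy's estimate bound this entry and its $\theta$-derivative by $(C\Gamma^{3/4})^m$. Thus $O-1$, $O^{T}-1$ and $O'$ are all $O(\Gamma^{1/2})$ in the submultiplicative norm
\[
\|M\|_{\rm w}=\max_u\sum_v|M_{uv}|\,\Gamma^{-d(u,v)/4}.
\]
In the instantaneous eigenbasis, the evolution is generated by a real diagonal matrix plus $-i\omega O^TO'$. The Dyson series then gives, for $|t-t_0|\le T$,
\[
\|U_\Lambda(t,t_0)-\Phi(t,t_0)\|_{\rm w}\le C\Gamma^{1/2},
\]
with $\Phi$ a diagonal unitary. This bound does not depend on $\omega$.

Over a full period, $\|(1-e^{izT}U_\Lambda)^{-1}\|\le C\Gamma^{-1/4}$ by non-resonance. The same bound follows for $\Phi$, whose two norms coincide. A Neumann series then gives it for $U_\Lambda$ in the weighted norm. By Eq.~\eqref{S:HF}, $G_\Lambda$ has the integral kernel
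\[
ie^{iz\tau}\,[1-e^{izT}U_\Lambda(t,t-T)]^{-1}U_\Lambda(t,t-\tau),\qquad 0\le t,\tau\le T .
\]
Therefore $\|G_\Lambda(x,u)\|_2\le C\omega^{-1}\Gamma^{(d(x,u)-1)/4}$.

For $d(x,y)=\ell$ we have $G(x,y)=-\Gamma\sum G_\Lambda(x,u)fG(u',y)$, summed over the bonds $uu'$ that leave $\Lambda$. We use this identity when $\Lambda$ is non-resonant, and the Cauchy--Schwarz inequality otherwise. With Eq.~\eqref{S:apriori},
\[
\Xi(\ell)\le CK^\ell\omega^{-2s}\Gamma^{s(\ell-1)/4}+C\Gamma^{1/20}\omega^{-s}\le CK^{-8\ell}.
\]
As $\ell$ is large, iterating Eq.~\eqref{S:apriori} shows that $K^{7d}\,\Xi(d)$ is bounded in $d$.

We pass to second moments in the manner of Ref.~\cite{graf}. Write $G(x,0)=F_xG(0,0)$, where $F_x=-\Gamma G^{(0)}(x,b)f$ and $b$ is the neighbour of $0$ towards $x$. The Ward identity gives
\[
\eta\|G(x,0)e_0\|^2\le\min(1,\|F_x\|^2)\,\im\braket{e_0|G(0,0)|e_0}.
\]
Since $F_x$ is independent of $\epsilon_0$, tool (a) and Eq.~\eqref{S:planch} yield $p_\eta(x)\le CR\,\Xi(|x|-1)+C/R$ for all $R\ge1$ and $\eta\le1$. Taking $R=K^{3|x|}$ proves Theorem 1.

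\subsection{The size of localised Floquet states}

In this section we prove Proposition 1. We assume $\bar d=\liminf\bar d_\eta<\infty$, and note that $\omega\le\Gamma$. No constant $C$ will depend on $\bar d$.

\emph{A first bound.} Let $\Pi_\Omega$ be the eigenprojections of $H_F$, let $\phi_\Omega=\Pi_\Omega\ket{0,e_0}$, and let $\mathcal B_r$ be the ball of radius $r$ about $0$. Since $P_x(H_F-i)^{-1}$ is compact, the RAGE theorem~\cite{book} identifies the long-time average of the probability in $\mathcal B_r$ with $\sum_\Omega\|P_{\mathcal B_r}\phi_\Omega\|^2$. The mean of this sum is at least $1-\bar d/r$, so the spectrum is almost surely pure point.

For $\Omega\in[0,\omega)$ put $w_\Omega(x)=\Tr P_x\Pi_\Omega$, so that $\sum_\Omega w_\Omega(x)=1$. Define a probability measure on pairs of disorder and eigenvalue, and its tail, by
\[
\Q(F)=\Ex\sum_\Omega w_\Omega(0)F(\Omega),\qquad q(M)=\Q\big(w_\Omega(0)<1/M\big).
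\]
The $\phi_\Omega$ with less than half of their weight in $\mathcal B_r$ have total mean weight at most $2\bar d/r$. The others satisfy $\sum_{x\in\mathcal B_r}w_\Omega(x)\ge1/2$, so there are at most $2|\mathcal B_r|$ of them modulo $\omega$. Thus $q(M)\le2\bar d/r+2|\mathcal B_r|/M$, and
\begin{equation}
q_0:=\sup_{M>1}q(M)\ln M<\infty .
\label{S:q0}
\end{equation}
We will improve this to a power law that does not involve $\bar d$.

\emph{Real quasienergies.} Root the tree at $0$. Let $G^b$ be the Green's function of the subtree headed by $b\neq0$, and put $G_b=G^b(b,b)$. Its limits as $\eta\to0$ exist in norm for almost every $\Omega$. This follows from tool (b), because $P_x\mathbf 1_I(H_F)$ is Hilbert--Schmidt for bounded $I$. With $b'$ running over the children of $b$,
\[
G_b=(\epsilon_b+D_b)^{-1},\qquad D_b=\omega\hat n-\Omega-\Gamma^2\sum_{b'}fG_{b'}f ,
\]
and likewise $G(0,0)=(\epsilon_0+D_0)^{-1}$. Pure point spectrum forces $\im G(0,0)=0$ almost everywhere. Then $\im D_0=0$, and since $\im G_b\ge0$, the identically distributed $G_b$ are all self-adjoint.

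Set $Y_b^{(-1)}=0$ and
\begin{equation}
Y_b^{(r)}=\sum_{d(x,b)\le r}G^b(x,b)^\dagger G^b(x,b)=G_bX_b^{(r)}G_b,\qquad
X_b^{(r)}=1+\Gamma^2\sum_{b'}fY_{b'}^{(r-1)}f .
\end{equation}
Let $X_0$ be the increasing limit of $X_0^{(r)}$. By Eq.~\eqref{S:wegner}, for $\Q$-almost every eigenvalue the limits above exist and $\Omega$ is not an eigenvalue of any subtree. An eigenfunction is then given by $\psi(x)=-\Gamma G^b(x,b)f\psi(0)$ in the branch of each $b\sim0$, with $(\epsilon_0+D_0)\psi(0)=0$. Hence $\|\psi\|^2=\braket{\psi(0)|X_0|\psi(0)}$, and
\begin{equation}
\operatorname{rank}\Pi_\Omega\le\|X_0\|\,w_\Omega(0).
\label{S:rank}
\end{equation}

If $d_j$ are the eigenvalues of $D_0(\Omega)$, then
\begin{equation}
\Q(F)=\Ex\int_0^\omega d\Omega\sum_j\rho(-d_j)\,F\big|_{\epsilon_0=-d_j}.
\label{S:KR}
\end{equation}
To see this, average $G(0,0)$ over a Cauchy density $\varrho(\epsilon_0)$, which replaces $\epsilon_0$ by a point of the lower half-plane. The averaged spectral measure of $\ket{0,e_n}$ then has density $\braket{e_n|\varrho(-D_0(\Omega))|e_n}$. Cauchy averages determine the joint measure of $(\epsilon_0,\Omega)$, and summing over $n$ gives Eq.~\eqref{S:KR}.

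\emph{Branching points are rare.} Let $\mathcal T(M)$ be the event that $\Omega$ is simple and three branches at $0$ each carry weight at least $Mw_\Omega(0)$. For any probability distribution on a tree, the bonds with mass at least $\sigma$ on both sides form a finite subtree. Its leaves head disjoint branches of mass at least $\sigma$. It therefore has at most $1/\sigma$ leaves, and fewer vertices of degree three or more.

Consequently, the sites with $w_\Omega(x)\in[\sigma,2\sigma)$ at which $\mathcal T(M)$ holds have total weight at most $2/M$. Sum over dyadic $\sigma$ down to $e^{-y}$ and apply mass transport to $\sum_\Omega w_\Omega(0)w_\Omega(x)$ on this event. Smaller weights are covered by Eq.~\eqref{S:q0}. With $y=\sqrt M$,
\begin{equation}
\Q(\mathcal T(M))\le Cy/M+q_0/y\le C(1+q_0)M^{-1/2}.
\label{S:tri}
\end{equation}

\emph{Large subtrees create branching points.} Let $\Pb$ include a uniform average over $\Omega\in[0,\omega)$, and let $\beta>0$ be a small constant, fixed below. Call $b$ \emph{$M$-regular} if, for all its children,
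\[
M<\|Y_b^{(r)}\|\le2M,\qquad \|Y_{b'}^{(r-1)}\|\le(2M)^{1+\beta},\qquad |\epsilon_b|,\ \|G_b\|,\ \|G_{b'}\|\le M^\beta .
\]
Suppose that $M^\beta\omega$ exceeds a large constant, and put $\nu=M^\beta/\omega$. We claim that, with exponents independent of $\beta$ and $r$,
\begin{equation}
\Pb(b\text{ is $M$-regular})^3\le\nu^C\,\Q\big(\mathcal T(M\nu^{-C})\big).
\label{S:glue}
\end{equation}
The difficulty is that three subtrees need not respond on the same rung. We first attach a rung to each regular subtree, and then build an eigenstate that excites a prescribed rung.

Write $\|\xi\|_*=\|\xi\|+\|\hat n\xi\|$. Let $v$ be a top unit eigenvector of the compact operator $Y_b^{(r)}$. Then $(\epsilon_b+D_b)v=X_b^{(r)}G_bv/\|Y_b^{(r)}\|$ has norm at most $(\|X_b^{(r)}\|/\|Y_b^{(r)}\|)^{1/2}\le CM^{\beta/2}$. Hence $\|v\|_*\le C\nu$ and $\sup_\theta|v|^2\le C\nu$. The set where $|f|\le\sigma$ has measure at most $C\sqrt\sigma$, and taking $\sigma=c\nu^{-2}$ gives $\|f^2v\|\ge c\nu^{-4}$. Since $\|f^2v\|_*\le C\nu$, some rung satisfies
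\begin{equation}
|n|\le C\nu^5,\qquad|\braket{f^2v|e_n}|\ge c\nu^{-7}.
\label{S:rung}
\end{equation}
At fixed $\Omega$, one value of $n$ serves a fraction at least $c\nu^{-5}$ of the regular subtrees.

Now require three sites at distance two from $0$, in different branches, to be regular with this $n$. Require $\|G_b\|\le M^\beta$ at all other sites at distance two. By Eq.~\eqref{S:apriori} and Fatou's lemma, each of the latter conditions has probability at least $1/2$. For every neighbour $u$ of $0$, require
\[
\epsilon_u\in[B,2B],\quad B=\nu^{16},\qquad\|G_u\|\le8/\omega .
\]
The last condition holds on at least half of the interval, because $-D_u$ has at most $2B/\omega$ eigenvalues within $\omega/8$ of it. As $\rho$ has a power-law tail, these requirements cost only a factor $\nu^{-C}$ in probability.

We have $\|D_u\xi\|\le C\omega\nu\|\xi\|_*$. Using $\epsilon_uG_u=1-G_uD_u$ once, and then twice, gives
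\begin{equation}
\|G_u\xi\|\le C\nu B^{-1}\|\xi\|_*,\qquad
|\braket{\xi'|\epsilon_uG_u-1|\xi}|\le C\nu^2B^{-1}\|\xi'\|_*\|\xi\|_* .
\label{S:shield}
\end{equation}
By the first bound, applied to $fe_n$, the operator $D_0$ has an eigenvalue $d$ within $\omega/2$ of $n\omega-\Omega$. Any corresponding unit eigenvector $\xi$ has $\|\xi\|_*\le C\nu^5$, since $\|G_u\|\le8/\omega$. The first bound then shows that its component orthogonal to $e_n$ has norm at most $C\nu^7/B$. In particular $d$ is simple.

The second bound and Eq.~\eqref{S:rung} give $|\braket{fv|G_uf\xi}|\ge c\nu^{-7}/B$ for each of the three regular sites and its parent $u$. When $\epsilon_0=-d$, each of their subtrees therefore carries weight at least
\[
\Gamma^4M\,|\braket{fv|G_uf\xi}|^2\,w_\Omega(0)\ge M\nu^{-C}w_\Omega(0).
\]
Finally, $\rho(-d)\ge\nu^{-C}$. Equation~\eqref{S:KR}, the independence of the subtrees and Jensen's inequality in $\Omega$ give Eq.~\eqref{S:glue}.

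\emph{Closing the estimate.} Fix $\beta$ so small that Eqs.~\eqref{S:tri} and \eqref{S:glue} bound the probability of being $M$-regular by $\omega^{-C}(1+q_0)^{1/3}M^{-1/12}$. For $M^\beta\omega\le C$ this bound is trivial.

Let $\pi_r(M)=\Pb(\|Y_b^{(r)}\|>M)$. On this event one of three things happens. Either $b$ is $2^jM$-regular for some $j\ge0$; or one of $|\epsilon_b|$, $\|G_b\|$, $\|G_{b'}\|$ exceeds $M^\beta$; or a child has $\|Y_{b'}^{(r-1)}\|>M^{1+\beta}$. Thus, for $M\geq2$,
\[
\pi_r(M)\le\omega^{-C}(1+q_0)^{1/3}M^{-c}+K\pi_{r-1}(M^{1+\beta}).
\]
The iteration ends at $\pi_{-1}=0$, and $\sum_jK^jM^{-c(1+\beta)^j}\le CM^{-c}$. A bound of the form of the first term therefore holds for every $\pi_r$, and so for $\Pb(\|X_0\|>M)$. Since $X_0$ is independent of $\epsilon_0$, Eqs.~\eqref{S:rank} and \eqref{S:wegner} give
\[
q(M)\le\tilde q(M):=\Q(\|X_0\|>M)\le\omega^{-C}(1+q_0)^{1/6}M^{-c}.
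\]
Hence $q_0\le\omega^{-C}(1+q_0)^{1/6}$. As $q_0$ is finite, $q_0\le\omega^{-C}$, and so $\tilde q(M)\le\omega^{-C}M^{-c}$.

It remains to construct $\mathcal S$. The distribution $m_\Omega=w_\Omega/\operatorname{rank}\Pi_\Omega$ satisfies $\Q(m_\Omega(0)<1/M)\le\tilde q(M)$, by Eq.~\eqref{S:rank}. Call $\Omega$ dominant if $m_\Omega(0)\ge1/M$; there are at most $M$ such eigenvalues. Let $\mathcal S$ consist of the sites with $m_\Omega(x)\ge1/M'$ for some dominant $\Omega$, so that $|\mathcal S|\le MM'$. By mass transport,
\[
\Ex\sum_{\Omega\text{ dominant}}\ \sum_{x\notin\mathcal S}w_\Omega(x)
\le M\,\Ex\sum_{\Omega,x}m_\Omega(0)\,w_\Omega(x)\,\mathbf 1[m_\Omega(x)<1/M']\le M\tilde q(M').
\]
Expand $\ket0$ in Floquet states and apply the Cauchy--Schwarz inequality to the dominant part. This gives $\mathcal E_{\mathcal S}(t)\le2\tilde q(M)+2M\tilde q(M')$. Choosing first $M$ and then $M'$ as large powers of $1/\omega$ proves Proposition 1.

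\subsection{Statistics of level crossings}

The remaining three sections prove Proposition 2.

\emph{Scales.} We choose an energy $E\ge1/\Gamma$ and an integer $L$ such that, with $\kappa=\Gamma/E$,
\begin{equation}
\omega=E^2\kappa^{2L-2},\qquad K^LE^{-\alpha}\kappa^2\asymp L^4 .
\label{S:scales}
\end{equation}
The first condition will make crossings at distance $L$ partly adiabatic, and the second fixes their number.

To see that this is possible, define $E(L)$ by the first condition, $\ln(1/\omega)=(2L-4)\ln E+(2L-2)h$. Then $\ln E\ge h$ for $3\le L\le L_*=\lfloor\ln(1/\omega)/4h\rfloor$. The ratio $Z(L)=K^LE^{-\alpha}\kappa^2L^{-4}$ is below one at $L=3$. By Eq.~\eqref{eq:deloc}, $\ln E(L_*)=h+O(1)$ and $\ln Z(L_*)\ge L_*\ln K-(\alpha+4)h-O(\ln L_*)>0$. Take the first $L$ with $Z(L)\ge1$. Then $h\le\ln E\le CL$, so
\[
\ln E(L-1)-\ln E(L)=\frac{\ln E(L)+h}{L-3}=O(1),
\]
and $Z(L)\le CZ(L-1)<C$. It follows that $L\asymp\ln E$, $\ln(1/\omega)\asymp L^2$, $E^{-2}\le\kappa\le E^{-1}$ and $K^L\ge E^7$.

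We follow the evolution over a window $\theta\in[\theta_0,\theta_0+1/L]$, with $|\theta_0-\pi/2|\le1/L$. There $f^L\asymp1$ and $|f'|\asymp1$. Divide the window into $L^6$ equal \emph{epochs}, and each epoch into $L^6$ equal \emph{slots}. There are $J=L^{12}$ slots in all. Set $\delta=\kappa^2E^{-1/2}\geq\kappa^{5/2}$ and $L'=L+k$, where $k$ is a large constant fixed in the next section.

\emph{Levels and links.} Call a site \emph{high} if $|\epsilon|>E/2$, an \emph{impurity} if $|\epsilon-E|\le3$, and \emph{central} if $|\epsilon-E|\le1$. An impurity is \emph{clean} if no other high site lies within distance $22$.

The ball of radius $10$ about a clean impurity $a$ has a single level $E_a(\theta)$ near $\epsilon_a$. Its eigenvector obeys $|\chi_a(u)|\le(C\kappa)^{d(a,u)}$. Analytic perturbation theory in $\Gamma^2f^2$ gives
\[
E_a=\epsilon_a+\Gamma^2f^2\sum_{u\sim a}(\epsilon_a-\epsilon_u)^{-1}+O(\Gamma^4/E^3),
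\]
and this expansion may be differentiated.

Two clean impurities \emph{approach} in a slot if $|E_a-E_b|\le\delta$ somewhere in it. If also $d(a,b)\le L'$, they are \emph{linked} in that slot. An approach requires $|\epsilon_a-\epsilon_b|\le C\Gamma^2/E$. In that case, with $\sigma_a=\sum_{u\sim a}\epsilon_u$ and $S_a=1+\sum_{u\sim a}|\epsilon_u|$,
\begin{equation}
E_a'-E_b'=(f^2)'\,\kappa^2\big[\sigma_a-\sigma_b+O\big((S_a^2+S_b^2)/E\big)\big].
\label{S:slope}
\end{equation}
Also $\partial E_b/\partial\epsilon_b=|\chi_b(b)|^2\in[1/2,1]$. An approach within a phase interval of length $l$ thus confines $\epsilon_b$ to a set of probability at most $CE^{-\alpha}[\kappa^2(S_a+S_b)l+\delta]$. Summed over $O(K^{L'})$ positions of $b$, this is
\begin{equation}
CL^4\big[(S_a+S_b)\,l+E^{-1/2}\big].
\label{S:rate}
\end{equation}
The $S_a$ have finite second moments, and those of distinct clean impurities involve disjoint sites. One approach therefore has expected count $O(L^{-9})$ per slot and $O(L^{-3})$ per epoch. For two approaches among three impurities, the counts are $O(L^{-18})$ and $O(L^{-6})$.

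\emph{Good sets.} Fix a slot. Let $\mathcal C$ be a central site, or a pair of central sites linked in that slot. Call $\mathcal C$ \emph{good} if the following hold.
\begin{enumerate}
\item[(i)] Every impurity within distance $L'$ of $\mathcal C$ is clean, and none of them outside $\mathcal C$ approaches a member of $\mathcal C$ in the slot.
\item[(ii)] Every self-avoiding path of length $L'$ starting in $\mathcal C$ has at most four high sites within distance $11$ of it.
\item[(iii)] No site of $\mathcal C$ lies on a cycle of the graph formed by the links of all slots. A pair linked in two slots counts as a cycle.
\end{enumerate}
By (i), the good sets of a slot are disjoint. We claim that
\begin{equation}
\Pb(0\text{ is in no good set of the slot}\mid0\text{ is central})\le CL^{-18}.
\label{S:bad}
\end{equation}

A link together with a further approach has probability $O(L^{-18})$. All other failures have probability $O(E^{-c})$. It suffices to check them at $0$, since mass transport then gives the same bound for its unique partner. That partner can be non-central only if $\epsilon_0$ is within $C/E$ of $E\pm1$. An unclean impurity within distance $L'$ has probability at most $CK^{L'}E^{1-2\alpha}\le CL^4E^{5-\alpha}$, which is where $\alpha>5$ is used. Condition (ii) fails with probability at most $CK^{L'}(CLE^{1-\alpha})^4\le CL^8E^{8-3\alpha}$.

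For (iii), the operator that sums over sites at distance $r$ has norm at most $(r+1)K^{r/2}$. This is the Schur test with weight $K^{-j/2}$, where $j$ is the generation counted from a fixed end of the tree. There are thus at most $(CLK^{L/2})^m$ closed walks from $0$ with $m$ hops of length at most $L'$. Each new site on a cycle costs a probability $CE^{-\alpha}\Gamma^2/E\le CL^4EK^{-L}$. Cycles with $m\ge3$ therefore have total probability at most
\[
\sum_{m\ge3}(CLK^{L/2})^m(CL^4EK^{-L})^{m-1}\le CL^{11}E^2K^{-L/2}=O(E^{-1}).
\]
If a pair is linked in two slots, then either $|E_a-E_b|\le\delta$ at a slot boundary, or $E_a'-E_b'$ vanishes in between. By Eq.~\eqref{S:rate}, the first has probability $O(JL^4E^{-1/2})$. By Eq.~\eqref{S:slope}, the second requires $|\sigma_a-\sigma_b|\le C(S_a^2+S_b^2)/E$. Since $\sigma_a$ has a bounded density, the mean of Eq.~\eqref{S:rate} on this event is $O(E^{-c})$. This proves Eq.~\eqref{S:bad}.

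\subsection{Dynamics within one slot}

We now show that a particle on a good set stays there during the slot, and that suitable pairs split it.

\emph{An isolated subspace.} For a good set $\mathcal C$, let $\Lambda$ consist of the sites within distance $L'+22$ of $\mathcal C$, with the impurities farther than $L'$ from $\mathcal C$ deleted. The residuals $(H_\Lambda-E_a)\chi_a$ have disjoint supports and norm $O(\kappa^{10})$. On the orthogonal complement of the $\chi_a$, the compression of $H_\Lambda$ has no spectrum in $[E-2,E+2]$. Indeed, cutting the bonds around the balls changes it by only $O(\Gamma)$, and leaves no spectrum within $3-O(\Gamma)$ of $E$.

The levels of $H_\Lambda$ near $E$ therefore equal the $E_a$ up to $O(\kappa^{10})$. By (i) and continuity, those of $\mathcal C$ are adjacent and are separated from the rest by a gap of at least $\delta/2$. Their spectral projection is
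\begin{equation}
\Pi(\theta)=\sum_{a\in\mathcal C}\ket{\chi_a}\bra{\chi_a}+O(\kappa^{10}/\delta)=P_{\mathcal C}+O(\kappa).
\label{S:proj}
\end{equation}

Let $\varphi$ be a unit eigenvector in this subspace. At a site that is not high, the eigenvalue equation bounds $|\varphi|$ by $C\kappa$ times its largest value on a neighbour. At a high site that is not an impurity, the same holds with factor $1/2$. At an impurity outside $\mathcal C$, solving the equation in its ball bounds $|\varphi|$ by $C\kappa^{10}/\delta\le1/2$ times its largest value at distance $11$.

Start at any $u$ with $\varphi(u)\ne0$, and move repeatedly to the site where this largest value is attained. Since $|\varphi|$ at least doubles at each step, the walk ends in $\mathcal C$. It visits every site on the path from $u$ to its endpoint that is farther than $11$ from all high sites. By (ii),
\begin{equation}
|\varphi(u)|\le(C\kappa)^{L'-100}\qquad\text{if }d(u,\mathcal C)\ge L'.
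\label{S:decay}
\end{equation}
This covers every site adjacent to the complement of $\Lambda$. By Eq.~\eqref{S:adiab}, a state evolved by $H_\Lambda$ from the range of $\Pi$ obeys the same bound, up to $C\omega\delta^{-3}$.

\emph{Leakage.} To compare $H_\Lambda$ with $H$, we use spectral averaging in the time domain. For any $F(t)$ on a bounded time interval that does not depend on $\epsilon_v$,
\begin{equation}
\int d\epsilon_v\,\Big\|\int dt\,U(t_1,t)\ket vF(t)\Big\|^2\le2\pi\int dt\,|F(t)|^2 .
\label{S:golden}
\end{equation}
To prove it, average the squared norm over a Cauchy distribution of width $\gamma$. This sets $\epsilon_v=-i\gamma$ in the forward propagator. The result is $2\operatorname{Re}\int\bar F\phi_v$, where $\dot\phi=-iH|_{\epsilon_v=-i\gamma}\phi+F\ket v$ and $\phi$ starts from zero. The balance of $\|\phi\|^2$ gives $\gamma\int|\phi_v|^2\le\operatorname{Re}\int\bar F\phi_v$, so the average is at most $(2/\gamma)\int|F|^2$. Multiplying by $\pi\gamma$ and letting $\gamma\to\infty$ gives Eq.~\eqref{S:golden}.

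Condition on the positions of all impurities and on the potentials in $\Lambda$. These data decide every requirement on $\mathcal C$ except (iii), which we have not used in this section. The potentials outside $\Lambda$ remain independent, with uniformly bounded densities. Apply Duhamel's formula, and Eq.~\eqref{S:golden} at each of the $O(K^{L'})$ outer boundary sites. The mean squared difference between the two evolutions of a state in the range of $\Pi$ is at most
\[
C\omega^{-1}K^{2L'}\big[(C\kappa)^{L'-100}+\omega\delta^{-3}\big]^2 .
\]
We have $\omega\ge\kappa^{2L}$, and $(CK)^{2L'}\le(CK)^{4L}\le E^C$ with an exponent independent of $k$. Moreover $\omega$ is smaller than any power of $E$. We can therefore fix $k$ so that this expression is at most $\kappa^2$.

Let $U_j$ be the true propagator of slot $j$. By Eq.~\eqref{S:proj}, the compression to $\mathcal C$ of the slot propagator of $H_\Lambda$ is within $O(\kappa)$ of a unitary. Define $\tilde U_j$ as the unitary part of its polar decomposition on each good set, and as the identity elsewhere. Then
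\begin{equation}
\Ex\big[\mathbf 1(0\text{ is in a good set})\,\|(U_j-\tilde U_j)\ket0\|^2\ \big|\ 0\text{ is central}\big]\le C\kappa^2 .
\label{S:slot}
\end{equation}

\emph{Splitters.} Call a good pair $\{a,b\}$ a \emph{splitter} if the following hold:
\begin{enumerate}
\item[(1)] $d(a,b)=L$, and all other sites within distance $22$ of the path from $a$ to $b$ have $|\epsilon|\le\sqrt E$;
\item[(2)] $S_a,S_b\le10$ and $|\sigma_a-\sigma_b|\ge1$;
\item[(3)] $E_a=E_b$ at some phase in the middle third of the slot.
\end{enumerate}
We claim that all four transition probabilities of $\tilde U_j$ on a splitter lie in $[c,1-c]$.

We first find the minimal splitting. Consider phases with $|E_a-E_b|\le\delta/8$, and real $z$ within $\delta/4$ of $E_a$. Each subtree of $\Lambda$ hanging from the path has a resolvent of norm at most $C/\delta$, by the spectral argument above. Its first twenty generations contain no high site. The resolvent identity then bounds the column at its root by $C/E$ in norm. Eliminating these subtrees shifts the potentials on the path by $O(\Gamma^2/E)$, with $z$-derivative $O(\kappa^2)$.

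Next eliminate the $L-1$ interior sites of the path. Each contributes a denominator $E[1+O(E^{-1/2})]$, and the eigenvalue equation becomes
\[
(z-\zeta_a)(z-\zeta_b)=g^2[1+o(1)],\qquad g=E(\kappa f)^L .
\]
Here $\zeta_a=E_a+O(\kappa^{10})$ is the level of $a$ with $b$ removed, and similarly for $\zeta_b$. These two levels cross in the slot. The minimal splitting is therefore $\asymp g$, and $g^2\asymp\omega\kappa^2$ by Eq.~\eqref{S:scales}.

In a real, parallel-transported basis of the range of $\Pi$, Kato's evolution is generated by a real symmetric $2\times2$ matrix whose derivative is $\Pi H'\Pi$. Write its traceless part as $\frac12\mathbf r(\theta)\cdot\boldsymbol\tau$, with $\boldsymbol\tau$ the Pauli matrices. Equations~\eqref{S:slope} and \eqref{S:proj} give
\[
|\mathbf r|=|E_a-E_b|+O(\kappa^{10}),\qquad|\mathbf r'|\asymp\kappa^2,\qquad|\mathbf r''|\le C/\delta .
\]
At the minimum $\theta_c$ of $|\mathbf r|$ we have $\mathbf r\perp\mathbf r'$. Throughout the slot, $|\mathbf r|\ge c\kappa^2|\theta-\theta_c|$. This follows from Taylor's theorem for $|\theta-\theta_c|\le c\kappa^2\delta$, and from the first relation beyond that range.

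For $|\theta-\theta_c|\ge\omega^{2/5}$, Eq.~\eqref{S:adiab} shows that each level is followed with error at most $E^C\omega^{1/5}$. In the remaining interval, replacing $\mathbf r$ by its tangent line changes the propagator by at most $C\omega^{-1}\omega^{6/5}/\delta$. The same adiabatic estimate extends the linear problem to infinite times. All these errors tend to zero, and at the ends of the slot the two eigenstates are $\ket a$ and $\ket b$ up to $O(\kappa)$. The Landau--Zener formula~\cite{lz} then gives
\[
|\braket{a|\tilde U_j|a}|^2=\exp\Big(-\frac{\pi|\mathbf r(\theta_c)|^2}{2\omega|\mathbf r'(\theta_c)|}\Big)+o(1).
\]
The magnitude of the exponent is $\asymp1$, which proves the claim.

\subsection{Spreading of the wave packet}

Let $U=U_J\cdots U_1$ and $\tilde U=\tilde U_J\cdots\tilde U_1$. Let $P$ project on the central sites, whose density is $p_0\asymp E^{-\alpha}$. We first show that $\tilde U$ approximates $U$, and then that it spreads the state.

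For covariant operators put $\|X\|_{\rm av}^2=\Ex\|X\ket0\|^2$. Mass transport gives $\|X\|_{\rm av}=\|X^\dagger\|_{\rm av}$. Multiplication by a covariant contraction, on either side, therefore does not increase this norm.

Let $Q_j$ project out the central sites that lie in no good set of slot $j$. For any two vectors, $\psi-Q_j\phi=(1-Q_j)\psi+Q_j(\psi-\phi)$ is an orthogonal sum. Iterating this, as in the non-commutative union bound~\cite{sen}, and using Eq.~\eqref{S:bad},
\[
\|(U-U_JQ_J\cdots U_1Q_1)P\|_{\rm av}^2\le\sum_j\|1-Q_j\|_{\rm av}^2\le Cp_0L^{-6}.
\]
The same bound holds with $\tilde U_j$ in place of $U_j$. Each $\tilde U_j$ and $Q_j$ commutes with $P$. By telescoping and Eq.~\eqref{S:slot}, the two products containing the $Q_j$ differ by at most $CJ\kappa\sqrt{p_0}$. Hence
\begin{equation}
\|(U-\tilde U)P\|_{\rm av}^2\le Cp_0L^{-6}.
\label{S:error}
\end{equation}

In $\tilde U\ket0$, each site is reached by at most one history. Two different histories with the same endpoints would produce a cycle of good links, contrary to (iii). Thus $|\braket{x|\tilde U|0}|^2$ is the probability of a single history of the Markov chain with transition probabilities $|\braket{y|\tilde U_j|y'}|^2$.

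Call a central site \emph{primed} in an epoch if it has exactly one link during that epoch, and this link is a splitter. Given that $0$ is central, the expected number of partners and slots satisfying (1)--(3) in an epoch is at least
\[
cK^LE^{-\alpha}\kappa^2L^{-7}\ge cL^{-3}.
\]
Indeed, the conditions on the surrounding potentials have probability at least $c$. By Eq.~\eqref{S:slope}, each slot then allows an interval of $\epsilon_b$ of length $\asymp\kappa^2L^{-13}$. Configurations with a second link contribute $O(L^{-6})$ to this count. By Eq.~\eqref{S:bad}, those with a single link that is not good contribute $O(L^{-12})$. So $0$ is primed with probability at least $cL^{-3}$.

The chain is doubly stochastic on the central sites. By mass transport, it begins each epoch on a primed site with this same probability. The number $N$ of such epochs therefore has mean at least $cL^3$. Since $N\le L^6$, we have $N\ge cL^3$ with probability at least $cL^{-3}$.

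A history that begins an epoch on a primed site stays there until it meets the splitter, where its probability is multiplied by at most $1-c$. Thus, given that $0$ is central, $\tilde U\ket0$ has mean weight at least $cL^{-3}$ on sites that each carry at most $e^{-c'L^3}$. A set with $|\mathcal S|\le e^{c'L^3/2}$ captures at most $e^{-c'L^3/2}$ of this weight. The error in Eq.~\eqref{S:error} is of smaller order, so
\[
\Ex\|(1-P_{\mathcal S})U\ket0\|^2\ge cp_0L^{-3}.
\]
The allowed $\theta_0$ fill a fraction $\asymp1/L$ of the period. Hence $\mathcal E_{\mathcal S}(1/L\omega)\ge cE^{-\alpha}L^{-4}\ge e^{-CL}$, which proves Proposition 2.

\end{document}
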